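\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\begin{center}
{\LARGE Affine groups and rational moves on links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
D\k{a}bkowski and Przytycki exhibited, for every odd prime $p$, a closed braid
that rational $\frac pq$-moves cannot trivialize. We give a short proof of their
theorem by counting colorings. All cases, including the counterexample to the
Montesinos--Nakanishi conjecture, follow from the commutator of two affine maps
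of a four-dimensional exterior algebra. Affine maps of the quaternions modulo
$4$ give a proof by hand of their answer to Kawauchi's question on $4$-moves.
\end{abstract}

Fox colorings show that $3$-moves never connect two different trivial links.
That some links cannot be connected to any trivial link was discovered by
D\k{a}bkowski and Przytycki \cite{DP1}, who later extended the result to
rational moves \cite{DP2}. Their invariant is the Burnside group of a link.
They evaluate it using theorems of Sanov and of Levi and van der Waerden on the
Lie rings of Burnside groups.

The simplest earlier argument known to us is due to Miyazawa, Wada and Yasuhara
\cite{MWY}, and is stated for integer $p$-moves. It passes to finite nilpotent
quotients of Burnside groups, derives a symmetry condition on Magnus expansions
modulo $p$, and, for the $5$-braid considered below, tests the cubic terms in
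the expansion of a relator with $22$ letters.

In this note we keep the links of \cite{DP2}, and the idea of labelling their
arcs by elements of a group of exponent $p$. We count the labellings in one
explicit group, and choose labels for which the action of the braid collapses
to conjugation by a commutator. The proof of the main theorem, Theorem~2.1,
assumes only Reidemeister's theorem and Conway's description of rational
tangles.

\section{Unknotting problems}

The following questions were all answered in the negative in \cite{DP1,DP2}.
\begin{enumerate}
\item[(a)] (Montesinos--Nakanishi.) Do $3$-moves trivialize all links?
\item[(b)] Do $(2,2)$-moves (Harikae--Nakanishi), or $(2,3)$-moves, trivialize
all links? These are rational moves with numerators $5$ and $7$, respectively.
\item[(c)] For a given odd prime $p$, do the rational moves with numerator $p$,
taken together, trivialize all links?
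\item[(d)] (Kawauchi.) Does link homotopy imply equivalence under $4$-moves?
\end{enumerate}
Section 2 treats (a)--(c), and Section 3 treats (d). We begin with the moves and
the invariant.

\begin{definition}
Assign the pair $(P,Q)=(0,1)$ to the tangle $[0]$ of two horizontal arcs, and
$(1,0)$ to the tangle $[\infty]$ of two vertical arcs. A \emph{rational tangle}
is built from one of these by successive half-twists of the two right ends or
of the two lower ends. These change the pair to
\[
(P+\varepsilon Q,\,Q)\qquad\text{or}\qquad (P,\,Q+\varepsilon P),
\]
respectively, where $\varepsilon=\pm1$ is the sign of the slope of the
over-strand at the new crossing. The integers $P,Q$ stay coprime, and the
fraction $\frac PQ$ determines the tangle up to isotopy \cite{Con}.

For $q$ coprime to $n$, an \emph{$\frac nq$-move} exchanges $[0]$ and the
$\frac nq$-tangle inside a link. The $n$-moves are the case $q=\pm1$. A link is
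\emph{$n$-reducible} if isotopies and $\frac nq$-moves, with $q$ allowed to
vary, take it to a trivial link.
\end{definition}

Mirror reflection replaces $q$ by $-q$, so conventions about handedness do not
affect $n$-reducibility.

For an element $a$ of a group $G$, define $s_a\colon G\to G$ by
$s_a(x)=ax^{-1}a$. This is the core operation; see \cite{Joy}. It satisfies
\begin{equation}\label{kei}
s_a(a)=a,\qquad s_as_a=\mathrm{id},\qquad s_{s_a(b)}\,s_a=s_a\,s_b .
\end{equation}

\begin{definition}
Let $G$ be a finite group. A \emph{$G$-coloring} of an unoriented diagram labels
its arcs by elements of $G$ so that, at a crossing whose over-arc has color
$a$, the map $s_a$ interchanges the colors of the two under-arcs.
\end{definition}

The identities \eqref{kei} correspond to the three Reidemeister moves, so the
number $\col_G(L)$ of $G$-colorings is an invariant of the link $L$. For the
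trivial link $T_r$ with $r$ components, $\col_G(T_r)=|G|^r$. The cyclic group
$\Z_n$ gives Fox colorings. We say that $G$ has \emph{exponent $n$} if $x^n=1$
for all $x\in G$, without requiring $n$ to be minimal.

The next lemma is the counting form of \cite[Theorem 1.6]{DP2}. The idea of
proving it by reduction to Fox colorings comes from \cite[Section 3]{DIP}.

\begin{lemma}\label{inv}
If $G$ is a finite group of exponent $n$, then $\frac nq$-moves preserve
$\col_G$.
\end{lemma}

\begin{proof}
In a rational tangle the two initial arcs may be colored freely, and each
half-twist adds one arc whose color is forced. Write the initial colors as $a$
and $ta$, with $a$ at the upper left end. We claim that the four ends have
colors
\[
\begin{pmatrix} a & t^{P}a\\ t^{Q}a & t^{P+Q}a\end{pmatrix}.
\]
This holds for $[0]$ and $[\infty]$. Since $s_{t^ja}(t^ia)=t^{2j-i}a$, a
half-twist of two ends with exponents $(i,i+d)$ adds $\varepsilon d$ to both
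exponents. This is the rule of Definition 1.1, and the claim follows.

For $(P,Q)=\pm(n,q)$ we have $t^P=1$, and $t\mapsto t^Q$ is a bijection of $G$.
Hence a coloring of the four ends extends over the tangle exactly when the two
upper colors agree and the two lower colors agree, and the extension is then
unique. The same is true of $[0]$.
\end{proof}

Our groups of exponent $n$ come from a standard construction. Let $R$ be a
finite ring and $U$ a group of units of $R$. Denote by $\Aff(R,U)$ the group,
under composition, of the maps $v\mapsto uv+w$ of $R$ with $u\in U$ and
$w\in R$. This group has exponent $n$ provided that
\begin{equation}\label{norm}
1+u+\dots+u^{n-1}=0\qquad\text{for all }u\in U.
\end{equation}
Indeed, multiplying \eqref{norm} by $u-1$ gives $u^n=1$, and the $n$th iterate
of $v\mapsto uv+w$ is $v\mapsto u^nv+(1+u+\dots+u^{n-1})w$.

\section{Obstructions to reduction by rational moves}

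Let $\Delta_m^4$ denote the $m$-braid $(\sigma_1\cdots\sigma_{m-1})^{2m}$.
Theorem 2.1 of \cite{DP2} is contained in the following statement: take $n$
prime in (1), and $n=3$ in (2).

\begin{theorem}\label{main}
Let $n$ be odd.
\begin{enumerate}
\item[(1)] If $n\ge5$, the closure of $\Delta_3^4=(\sigma_1\sigma_2)^6$ is not
$n$-reducible.
\item[(2)] If $n\ge3$, the closure of
$\Delta_5^4=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$ is not $n$-reducible.
\end{enumerate}
\end{theorem}

We first show that a reduction would impose a law on every finite group of
exponent $n$.

\begin{lemma}\label{law}
Let $n\ge2$ and $m\in\{3,5\}$, and suppose that the closure of $\Delta_m^4$ is
$n$-reducible. Let $g,h$ be elements of a finite group $G$ of exponent $n$.
Then $c=ghg^{-1}h^{-1}$ commutes with $g$ and $h$. If $m=5$, then $c$ is
central in $G$.
\end{lemma}

\begin{proof}
Color the initial arcs of the braid by $(x_1,\dots,x_m)$. The braid
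$\delta=\sigma_1\cdots\sigma_{m-1}$ carries the first strand over all the
others. So it shifts the tuple cyclically and applies $s_{x_1}$ to every entry.
By induction, $\delta^k$ shifts the tuple $k$ times and applies
$F_k=s_{x_1}\cdots s_{x_k}$ to every entry, with indices read modulo $m$. For
the inductive step, note that $s_{F_k(x_{k+1})}F_k=F_ks_{x_{k+1}}$ by
\eqref{kei}. Taking $k=2m$, we see that the colorings of the closure are the
tuples satisfying
\begin{equation}\label{fix}
S^2(x_i)=x_i\quad\text{for all }i,\qquad\text{where }S=s_{x_1}\cdots s_{x_m}.
\end{equation}

Suppose that the closure reduces to $T_r$. For the group $\Z_n$ we have
$s_a(x)=2a-x$. As $m$ is odd, $S$ has the form $x\mapsto b-x$, so
$S^2=\mathrm{id}$ and there are $n^m$ colorings. Lemma \ref{inv} gives $r=m$.
The same lemma now shows that there are $|G|^m$ colorings by $G$. Thus
\emph{every} tuple in $G^m$ satisfies \eqref{fix}.

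Take the tuple $(g,1,h)$ if $m=3$, and $(g,1,h,\ell,\ell)$ with $\ell\in G$
arbitrary if $m=5$. Since $s_\ell s_\ell=\mathrm{id}$, in both cases
\[
S(x)=gh\,x^{-1}hg,\qquad S^2(x)=c\,x\,(h^{-1}g^{-1}hg).
\]
The map $S^2$ fixes the entry $1$, so it is conjugation by $c$. It also fixes
the other entries, so they commute with $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be the exterior algebra over $\Z_n$ on two generators. It has basis
$1,e,f,ef$, with $e^2=f^2=0$ and $fe=-ef$. Every element $z$ of the ideal $J$
spanned by $e,f,ef$ satisfies $z^2=0$. Hence $U=1+J$ is a group and, $n$ being
odd,
\[
\sum_{j=0}^{n-1}(1+z)^j=n+\tbinom n2z=0 .
\]
So $G=\Aff(R,U)$ has exponent $n$. Define $g,h\in G$ by
\[
g(v)=(1+e)v,\qquad h(v)=(1+f)v+1 .
\]
Their inverses are $v\mapsto(1-e)v$ and $v\mapsto(1-f)(v-1)$. Since
$(1+e)(1+f)(1-e)(1-f)=1+2ef$, the commutator $c=ghg^{-1}h^{-1}$ is
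\[
c(v)=(1+2ef)(v-1)+1+e .
\]

(1) We have
\[
c(h(0))=c(1)=1+e,\qquad h(c(0))=h(e-2ef)=1+e-3ef .
\]
For $n\ge5$ these differ, so $c$ does not commute with $h$.

(2) We have $c(v+1)=c(v)+1+2ef$, and $2ef\ne0$ for $n\ge3$. So $c$ does not
commute with the translation $v\mapsto v+1$.

In each case Lemma \ref{law} shows that the closure is not $n$-reducible.
\end{proof}

\begin{remark}
For $m=5$, the equations \eqref{fix} appear in expanded form in
\cite[Lemma 5]{DP1}, where they are read off the diagram. Their derivation above
is the classical computation of the action of a full twist on a free group.
Using an abelian invariant to find $r$ follows \cite[Remark 2]{DP1}. Part (2)
for integer $p$-moves, with $p$ any odd prime, is proved in \cite{MWY}. Liu
\cite{Liu} compares two coloring counts in a similar way to obstruct oriented
moves, although his second count is not preserved by unoriented $3$-moves.
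\end{remark}

\section{A cable of the Whitehead link and 4-moves}

Let $\mathcal W$ be the Whitehead link with one of its two interchangeable
components replaced by two untwisted parallel copies. It is link-homotopic to
$T_3$, because a self-crossing change on the undoubled component trivializes
it. Question (d) is therefore answered by the next theorem. For $4$-moves this
is \cite[Theorem 3.1]{DP2}, whose proof uses the fifth term of the lower central
series of the Burnside group $B(2,4)$ and a computer calculation. Another
proof, by a different invariant, is due to D\k{a}bkowski and Sahi \cite{DS}.

\begin{theorem}\label{W}
$\mathcal W$ is not $4$-reducible.
\end{theorem}

Again we extract a law and then violate it in an affine group. The word below is
a cyclic permutation of the relator $R_2$ of \cite{DP2}.

\begin{lemma}\label{law4}
If $G$ is a finite group with $\col_G(\mathcal W)=|G|^3$, then
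\[
(gh^{-2}g)^2(hg^{-2}h)^2=1\qquad\text{for all }g,h\in G.
\]
\end{lemma}

\begin{proof}
The Whitehead link is the two-bridge link of type $(8,3)$. In the standard
two-bridge presentation (see \cite[Chapter 12]{BZ}), its group is generated by
meridians $x,b$ of the two components, and $x$ commutes with
\[
\lambda=b\,(xb^{-1}x^{-1})\,b^{-1}(xbx^{-1}).
\]
To double the component with meridian $b$, glue the product of a circle and a
disk with two holes to its boundary torus. The group of this product is
generated by meridians $y,z$ with $yz=b$, together with a loop on that torus.
By van Kampen's theorem, $\pi=\pi_1(S^3\setminus\mathcal W)$ is generated by
$x,y,z$, and $x$ commutes with $\lambda$, where now $b=yz$.

Let $\Gamma=(G\times G)\rtimes\langle\tau\rangle$, where $\tau$ has order $2$
and interchanges the factors. The elements $\rho(a)=(a,a^{-1})\tau$, for
$a\in G$, are distinct involutions, and
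$\rho(a)\rho(a')\rho(a)=\rho(s_a(a'))$. By the Wirtinger presentation, each
coloring therefore defines a homomorphism $\pi\to\Gamma$ taking all meridians
into $\rho(G)$, and distinct colorings define distinct homomorphisms. Such a
homomorphism is determined by the images of $x,y,z$. As there are $|G|^3$
colorings, every triple in $\rho(G)^3$ occurs.

Take $(x,y,z)\mapsto(\rho(1),\rho(g),\rho(h))$. Then $x\mapsto\tau$ and
$b\mapsto(gh^{-1},g^{-1}h)$, so
\[
\lambda\mapsto(AB,\;A^{-1}B^{-1}),\qquad\text{where } A=gh^{-2}g,\quad
B=hg^{-2}h .
\]
This element commutes with $\tau$. Hence $AB=A^{-1}B^{-1}$, that is, $A^2B^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
Every link with $r$ components has $2^r$ colorings by $\Z_2$. By Lemma
\ref{inv}, a reduction of $\mathcal W$ could only end at $T_3$, and would force
$\col_G(\mathcal W)=|G|^3$ for every finite $G$ of exponent $4$.

Let $R$ be the ring of quaternions over $\Z_4$, with basis $1,\qi,\qj,\qk$, and
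let $U=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. Each $u\in U$ satisfies
$(1+u)(1+u^2)=0$, which is \eqref{norm} for $n=4$. So $G=\Aff(R,U)$ has exponent
$4$. Take $g(v)=\qi v$ and $h(v)=\qj v+1$. Then $g^{-2}(v)=-v$ and
$h^{-2}(v)=-v+1+\qj$, whence
\[
gh^{-2}g(v)=v+\qi+\qk,\qquad hg^{-2}h(v)=v+1-\qj .
\]
The word in Lemma \ref{law4} is thus the translation by
$2(1+\qi-\qj+\qk)\neq0$. Therefore $\col_G(\mathcal W)\ne|G|^3$.
\end{proof}

\begin{remark}
Both parts of Theorem \ref{main} also hold for even $n\ge4$. By Lemma \ref{law},
it suffices to find two elements of a finite group of exponent $n$ whose
commutator fails to commute with one of them. If $n$ has an odd divisor
$d\ge5$, use the group of Section 2 over $\Z_d$. If $4\mid n$, use the maps
$v\mapsto\qi v$ and $v\mapsto v+1$ in the group above. Their commutator is the
translation by $\qi-1$, which does not commute with the first map because
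$(\qi-1)^2=-2\qi\ne0$. The remaining case is $n=6$, where two distinct
transpositions in $S_3$ will do.
\end{remark}

\section{Limitations of the coloring count}

A coloring by a group $G$ of exponent $n$ is the same thing as a homomorphism to
$G$ from the unreduced $n$th Burnside group of \cite{DP2}. Our counts therefore
distinguish no links that this group fails to distinguish, and they contribute
nothing to Nakanishi's $4$-move conjecture for knots (compare
\cite[Section 4]{DP2}). Nor do they recover the orders of the Burnside groups
computed in \cite{DP1,DP2}, which Theorems \ref{main} and \ref{W} do not
require.

The exclusion of $n=3$ from Theorem \ref{main}(1), where the term $3ef$
vanishes, is unavoidable. Closed braids on at most four strands can be
trivialized by $3$-moves; see \cite{Ch} and the account in \cite{DP1}.

\section{Conclusion}

The closures of $\Delta_3^4$ and $\Delta_5^4$ have as many Fox colorings as their
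numbers of strands allow. If they were $n$-reducible, the same would be true of
their colorings by every finite group of exponent $n$, and a single commutator
of affine maps shows that it is not. This calculation takes the place of the
branched covers and Burnside Lie rings of \cite{DP2}, and of the nilpotent
quotients and Magnus expansions of \cite{MWY}.

\end{document}
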